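\documentclass[a4paper,UKenglish,autoref]{lipics-v2021}
\usepackage{xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\Mimic}{\textsc{Mimic}\xspace}
\newcommand{\Budget}{\textsc{Budget}\xspace}
\newcommand{\Cut}{\textsc{Cut}\xspace}
\newcommand{\Delivery}{\textsc{Delivery}\xspace}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbf{E}}

\title{Traveling Repairperson, Unrelated Machines, and Phases That Pay for Themselves}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Phases That Pay for Themselves}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{traveling repairperson, dial-a-ride, machine scheduling, competitive analysis}

\begin{document}
\maketitle

\begin{abstract}
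We study the online minimization of weighted completion time in the resettable
scheduling model of Bienkowski, Kraska and Liu (ICALP 2021). The model contains
the traveling repairperson problem (TRP), dial-a-ride problems (DARP), and
scheduling on unrelated machines.

We give deterministic algorithms with competitive ratio $3.44$ for the TRP, in
any metric and with any number of servers, and $3.6$ for all variants of DARP.
For unrelated machines, we obtain $2.8$ with preemption and $2.88$ without it.
The best previous ratios were $3.877$ for the TRP, $4$ for DARP, and $3$ for
unrelated machines.

We also ask what is optimal in the model as a whole. For every reset
parameter~$\gamma$, the optimal deterministic ratio equals one plus the value of
a one-dimensional covering game. It lies in $[3.52,3.6]$ for $\gamma=1$ and in
$[2.85,2.88]$ for $\gamma=0$. The optimal randomized ratio is exactly
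$1+(1+\gamma)/\ln(2+\gamma)$: we prove a lower bound that matches the known
algorithm.
\end{abstract}

\section{Introduction}

The traveling repairperson problem (TRP) asks for a route of a unit-speed server
that starts at the origin of a metric space. The server has to visit weighted
requests, none before its arrival time. The moment of the visit is the
\emph{completion time} of a request, and the cost of a route is the weighted sum
of completion times.

In the \emph{dial-a-ride problem} (DARP), a request is an object to be carried
from one point to another. Its variants differ in the capacity of the server and
in whether an object may be put down on the way (preemption). With $k$ servers,
the two problems are called $k$-TRP and $k$-DARP.

The same objective is classical for \emph{unrelated machines}, where jobs arrive
over time and the processing time of a job depends arbitrarily on the machine.
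Here too, preemption may or may not be allowed, and jobs may be subject to
precedence constraints.

\subparagraph{Online Algorithms.}
An online algorithm \ALG learns about a job only when it arrives. It is
$\rho$-competitive if $\cost_\ALG(\I)\le\rho\cdot\cost_\OPT(\I)$ on every
input~$\I$, where \OPT is an optimal offline solution. If \ALG is randomized,
its expected cost is used. As in the work that we improve on, running time is
not restricted.

\subsection{Previous Work}

Our starting point is the routine \Mimic of Bienkowski, Kraska and
Liu~\cite{BKL21}. At geometrically spaced times, it computes a prize-collecting
schedule for the known jobs, executes it, and returns to the initial state. They
proved that, for every $\gamma$-resettable problem (see \autoref{sec:model}),
\Mimic is $(3+\gamma)$-competitive, and that a random shift of its phases lowers
the ratio to $1+(1+\gamma)/\ln(2+\gamma)$. They showed that both bounds are
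tight for \Mimic itself. \autoref{tab:results} lists the best deterministic
ratios.

\subparagraph{Traveling Repairperson and Dial-a-Ride Problems.}
Feuerstein and Stougie~\cite{FS01} introduced the online problems. They proved
deterministic lower bounds of $1+\sqrt2$ for the TRP and of $3$ for DARP with one
server of capacity one. For general metrics, the upper bound went from
$5.829$~\cite{KPPS03} to $5.14$~\cite{HJ18} and then to $4$~\cite{BKL21}.
Prize-collecting auxiliary schedules appear already in the algorithm of Hwang and
Jaillet~\cite{HJ18}.

Recently, Maharjan and Sharma~\cite{MS26} reached $3.877$ for $k$-TRP and for
uncapacitated $k$-DARP. Their algorithm abandons the current route of \Mimic when
the weight waiting elsewhere passes a threshold. For the TRP on a half-line,
Guragain and Sharma~\cite{GS26} gave the ratio $2+\sqrt3\approx3.732$.\footnote{They
also state a lower bound of $3$. Its proof bounds the ratio of a single request
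rather than the ratio of total costs.}

\subparagraph{Machine Scheduling on Unrelated Machines.}
The method of Hall et al.~\cite{HSSW97} gives ratio $4$ when running time is
unrestricted. To our knowledge, the ratio $3$ of \Mimic has not been improved.

\begin{table}[t]
\centering
\begin{tabular}{r|l|l|l|}
 & previous upper & new upper & new lower\\ \hline
TRP, $k$-TRP & $3.877$~\cite{MS26} & $\mathbf{3.44}$ & \\
preemptive $k$-DARP & $4$~\cite{BKL21} & $\mathbf{3.44}$ & \\
uncapacitated $k$-DARP & $3.877$~\cite{MS26} & $\mathbf{3.6}$ ($\mathbf{3.44}$ if $k=1$) & \\
$k$-DARP (all variants) & $4$~\cite{BKL21} & $\mathbf{3.6}$ & \\ \hline
unrelated machines, preemptive & $3$~\cite{BKL21} & $\mathbf{2.8}$ & \\
unrelated machines, non-preemptive & $3$~\cite{BKL21} & $\mathbf{2.88}$ & \\ \hline
all $1$-resettable problems & $4$~\cite{BKL21} & $\mathbf{3.6}$ & $\mathbf{3.52}$\\
all $0$-resettable problems & $3$~\cite{BKL21} & $\mathbf{2.88}$ & $\mathbf{2.85}$\\ \hline
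\end{tabular}
\caption{Deterministic competitive ratios. The bounds for machines allow
precedence constraints. Each lower bound holds for the hardest problem of its class.}
\label{tab:results}
\end{table}

\subsection{Resettable Scheduling}
\label{sec:model}

We use the model of~\cite{BKL21}. An input $\I$ is a finite set of jobs, each
with an arrival time and a weight $w(r)>0$. Jobs are processed by an
\emph{executor}, which has a distinguished initial state. A
\emph{$\tau$-schedule} $A$ is a feasible way to run the executor from this state
during $[0,\tau]$. It completes a set $R(A)$ of jobs, at times $s_A(r)\le\tau$,
and leaves the other jobs untouched. The available $\tau$-schedules depend only
on the jobs that arrive by time $\tau$. An offline solution is a schedule that
completes all jobs.

We spell out two conventions on which the analysis in~\cite{BKL21} also relies.
First, a schedule can be prolonged by idling, or cut at any time by dropping the
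jobs that are unfinished then. Second, optimal schedules exist: among the
schedules that complete a given set $R$, one has the least cost
$\sum_{r\in R}w(r)s_A(r)$. We denote this cost by $\opt(R)$.

A problem is \emph{$\gamma$-resettable} if it has the following properties.
\begin{description}
\item[Delayed execution.] From the initial state at time $t\ge\tau$, the executor
can run any $\tau$-schedule~$A$. Every job $r\in R(A)$ is then completed by time
$t+s_A(r)$.
\item[Resetting.] After such a run, the executor can regain its initial state
within time $\gamma\tau$.
\item[Positive minimum.] The earliest possible completion time, $\min(\I)$, is positive.
\end{description}
We call the problem \emph{interruptible} if it has one more property.
\begin{description}
\item[Interruption.] A run can be stopped after any duration $x$, not fixed in
advance. The executor can then be reset within time $\gamma x$, and later runs
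can treat all unfinished jobs as untouched.
\end{description}
Throughout the paper, $\kappa=1+\gamma$, and $\varphi>1$ is the solution of
$\varphi(\varphi-1)=\kappa$.

\subparagraph{Example 1: Machine Scheduling.}
All variants are $0$-resettable~\cite{BKL21}. The standard preemptive variant
(with migration) is interruptible, as work already done on a job can only speed
up its completion.

\subparagraph{Example 2: TRP and DARP.}
All variants are $1$-resettable~\cite{BKL21}. The $k$-TRP is interruptible, as
after time $x$ each server is within distance $x$ of the origin. So is preemptive
$k$-DARP: the servers replay the run backwards and bring the undelivered objects
back to their sources. A single server of unlimited capacity can instead keep
these objects on board.

\subsection{Our Contribution}

We show that the best deterministic ratio attainable for all $\gamma$-resettable
problems is exactly $1+\alpha^*(\gamma)$, where $\alpha^*(\gamma)$ is the value
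of a simple game on the time axis (\autoref{thm:game}). Our routine \Budget for
this game beats $3+\gamma$ for every $\gamma$. Its ratio is $3.6$ for $\gamma=1$,
$2.88$ for $\gamma=0$, and $(2+o(1))\,\gamma/\ln\gamma$ for large~$\gamma$
(\autoref{thm:budget}). The first two values cannot be lowered below $3.52$ and
$2.85$ (\autoref{thm:detlower}). For interruptible problems, a second routine,
\Cut, passes these barriers and attains $3.44$ and $2.8$ (\autoref{thm:cut}).
Finally, the randomized ratio of \Mimic is optimal in the model for
every~$\gamma$ (\autoref{thm:randlower}).

We have no closed form for $\alpha^*(\gamma)$. Also, our lower bounds concern the
hardest resettable problem. The optimal ratios of the TRP, DARP and machine
scheduling themselves remain open.

\subparagraph{Challenges and Techniques.}
We keep the auxiliary schedules of \Mimic and change when, and for how long, they
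are run. The weights completed by these schedules define an \emph{ideal profile},
which is revealed online and costs exactly as much as \OPT. It plays the role of
the lower convex envelope in offline algorithms for minimum
latency~\cite{GK98,ALW08}.

Both routines keep a balance against this profile and make only moves that leave
the balance non-positive. To show that such a move exists, we average over a
distribution of moves. This is in the spirit of the derandomization of Ben-David
et al.~\cite{BBKTW94}. The difficulty is that the distribution must also handle
the part of the profile revealed while we wait.

The idea of interrupting the routes of \Mimic is due to Maharjan and
Sharma~\cite{MS26}. Its drawback is that a prefix of an optimal schedule need not
be optimal. Our stopping distribution is chosen so that this costs nothing on
average.

\section{Structural Properties of Auxiliary Schedules}
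\label{sec:structure}

Fix an input $\I$ of total weight $W$. The \emph{gain} of a $\tau$-schedule $A$
is $\sum_{r\in R(A)}w(r)(\tau-s_A(r))$. Maximizing it is equivalent to minimizing
the prize-collecting objective of~\cite{BKL21}.

\begin{definition}
$S_\tau$ is a $\tau$-schedule of maximum gain, with ties broken in favor of
larger completed weight. We denote its gain by $G(\tau)$ and its completed weight
by $m(\tau)$.
\end{definition}

At time $t$, an online algorithm can compute $S_\tau$ and $m(\tau)$ for all $\tau\le t$.

\begin{lemma}
\label{lem:convex}
The function $G$ is convex and piecewise linear, and $m$ is its right derivative.
Moreover, $G(\tau)=0$ for $\tau<\min(\I)$, and $G(\tau)=\tau W-\cost_\OPT(\I)$
for large $\tau$.
\end{lemma}

\begin{proof}
Let $g(\tau)=\max_R\,(\tau\, w(R)-\opt(R))$, where $R$ ranges over the finitely
many sets completed by schedules. No $\tau$-schedule gains more than $g(\tau)$,
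and if one gains exactly $g(\tau)$, then its job set is a maximizer.

Conversely, take a maximizer $R$ and a schedule $A$ attaining $\opt(R)$. Cut or
prolonged to length $\tau$, it gains $\sum_{r\in R}w(r)(\tau-s_A(r))^+$. This
would exceed $g(\tau)$ if some job of $R$ were completed after $\tau$. Hence, the
resulting $\tau$-schedule completes $R$ and gains $g(\tau)$.

Thus $S_\tau$ exists, $G=g$, and $m(\tau)$ is the largest weight of a maximizer,
which is the right derivative of $g$. The only maximizer is $\emptyset$ for
$\tau<\min(\I)$, and $\I$ for large $\tau$.
\end{proof}

\subparagraph{Ideal Profile.}
We call a number $y\in(0,W]$ a \emph{level}, and
$c(y)=\min\{\tau: m(\tau)\ge y\}$ its \emph{ideal time}. Thus, $c(y)\le\tau$ if
and only if $y\le m(\tau)$. By \autoref{lem:convex},
\begin{equation}
\label{eq:opt}
\textstyle G(\tau)=\int_0^W(\tau-c(y))^+\,dy
\qquad\text{and}\qquad
\cost_\OPT(\I)=\int_0^W c(y)\,dy .
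\end{equation}
For $y\le m(\tau)$, let $s_\tau(y)$ be the first time at which $S_\tau$ has
completed weight at least $y$.

\begin{lemma}
\label{lem:suffix}
For any $\tau$ and any $Y\in[0,m(\tau)]$, it holds that
$\int_Y^{m(\tau)}s_\tau(y)\,dy\le\int_Y^{m(\tau)}c(y)\,dy$.
\end{lemma}

\begin{proof}
The gain of $S_\tau$ is $\int_0^{m(\tau)}(\tau-s_\tau(y))\,dy$, so
\eqref{eq:opt} gives equality for $Y=0$. For $Y>0$, cut $S_\tau$ at time
$x=c(Y)\le\tau$. The resulting $x$-schedule gains at most $G(x)$, and so
\[
\textstyle \int_0^Y(x-s_\tau(y))\,dy\le\int_0^{m(\tau)}(x-s_\tau(y))^+dy\le G(x)=\int_0^Y(x-c(y))\,dy .
\]
Hence $\int_0^Y s_\tau\ge\int_0^Y c$. We subtract this from the equality for $Y=0$.
\end{proof}

\subparagraph{Settled Levels.}
Suppose that an algorithm starts $S_\tau$ at time $t$ and runs it for
duration~$x$. This run \emph{settles} every level $y\le m(\tau)$ that has
$s_\tau(y)\le x$ and was not settled before. For such a level, we set
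$C(y)=t+s_\tau(y)$. The settled levels always form an interval $(0,Y]$. By time
$C(y)$, the algorithm has completed weight at least $y$. Therefore, once all
levels are settled,
\begin{equation}
\label{eq:alg}
\textstyle \cost_\ALG(\I)\le\int_0^W C(y)\,dy .
\end{equation}

\section{Intermediate Problem: The Covering Game}
\label{sec:game}

In the \emph{covering game}, the input is a finite set of \emph{points} $c>0$
with masses $\mu(c)>0$. A point $c$ and its mass are revealed at time $c$. The
player starts \emph{phases}. A phase $(t,\tau)$ has a start time~$t$ and a length
$0<\tau\le t$, which is fixed at time $t$. It \emph{covers} all points
$c\le\tau$, and the next phase may start no earlier than $t+\kappa\tau$.

Let $T(c)$ be the start time of the first phase covering $c$. A deterministic
strategy has \emph{guarantee}~$\alpha$ if
$\sum_c\mu(c)T(c)\le\alpha\sum_c\mu(c)\,c$ on every input. Let $\alpha^*(\gamma)$
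be the infimum of all guarantees.

\subparagraph{A Hardest Problem.}
In the problem $\Delivery_\gamma$, each job has an arrival time $c>0$, a weight,
and its own label from $[0,1]$. The executor makes \emph{trips}. When a trip
starts, at time~$t$, its length $\tau>0$ and a finite set of labels are fixed. A
job with one of these labels and with $c\le\tau$ is completed at time $t+c$. The
executor is available again at time $t+\kappa\tau$. One may think of a truck that
loads goods at a depot, drives along a road, and returns.

A $\tau$-schedule is a sequence of trips whose outbound parts end by time $\tau$,
so this problem is $\gamma$-resettable. \OPT makes a single trip at time $0$ and
completes each job on its arrival.

\begin{theorem}
\label{thm:game}
A strategy with guarantee $\alpha$ yields a deterministic $(1+\alpha)$-competitive
algorithm for every $\gamma$-resettable problem. Conversely, such an algorithm
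for $\Delivery_\gamma$ yields a strategy with guarantee $\alpha$. Hence, the
optimal deterministic ratio of $\gamma$-resettable scheduling is
$1+\alpha^*(\gamma)$.
\end{theorem}

\begin{proof}
Given a strategy, we feed it the jumps of $m$: the mass $\mu(c)$ is the jump of
$m$ at $c$, which is known at time $c$. For each phase $(t,\tau)$, we run all of
$S_\tau$ from time $t$ and reset the executor. The run settles the unsettled
levels with $c(y)\le\tau$. By \autoref{lem:suffix}, the integral of $C(y)$ over
these levels is at most the integral of $t+c(y)$. By \eqref{eq:alg} and
\eqref{eq:opt},
\[
\textstyle \cost_\ALG(\I)\le\sum_c\mu(c)\,(T(c)+c)\le(1+\alpha)\sum_c\mu(c)\,c=(1+\alpha)\,\cost_\OPT(\I).
\]

Conversely, take an algorithm for $\Delivery_\gamma$. When a point $c$ is
revealed, we release a job of weight $\mu(c)$ whose label was on no earlier trip.
Such a label exists, as there are only countably many trips. A trip that
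completes this job has start time $t\ge c$ and length $\tau\ge c$. We turn each
trip that completes some job into the phase $(t,\min\{\tau,t\})$. Then the
algorithm pays at least $\sum_c\mu(c)(T(c)+c)$, while \OPT pays
$\sum_c\mu(c)\,c$.
\end{proof}

For example, phases with $\tau=t$ and no pauses achieve $T(c)\le(1+\kappa)c$.
This recovers the ratio $3+\gamma$ of \Mimic.

\section{Resettable Problems: Routine BUDGET}
\label{sec:budget}

\begin{theorem}
\label{thm:budget}
For any $\gamma\ge0$, every $\gamma$-resettable problem has a deterministic
$(1+\alpha_0)$-competitive algorithm, where $\alpha_0>\varphi$ is the solution of
\begin{equation}
\label{eq:alpha0}
\alpha_0\cdot\left(1+\ln\frac{\alpha_0-1}{\varphi-1}\right)=\varphi^2 .
\end{equation}
It holds that $1+\alpha_0<3+\gamma$, and $\alpha_0=(2+o(1))\,\gamma/\ln\gamma$ as
$\gamma\to\infty$. For $\gamma=1$ and $\gamma=0$, the ratio can be lowered
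further, to $3.6$ and $2.88$, respectively.
\end{theorem}

\subparagraph{Routine BUDGET.}
The routine plays the covering game. It has parameters $\alpha$, $\sigma\ge1$ and
$a<1$, such that $\sigma\le\alpha a$ and $\theta=(\alpha/\sigma-1)/\kappa\le1$.
Its first \emph{free time} is the smallest point of the input. After a phase
$(t,\tau)$, the next free time is $t'=t+\kappa\tau$. The \emph{balance} at a free
time $f$ is
\[
B=\sum_{c\text{ covered}}\mu(c)\,(T(c)-\alpha c)\;+\sum_{c\le af,\ c\text{ uncovered}}\mu(c)\,(\sigma f-\alpha c).
\]
A phase $(t,\tau)$ is \emph{admissible} if $t\ge f$ and $af\le\tau\le\theta t$.
The last inequality is equivalent to $\sigma t'\le\alpha t$. The \emph{forecast}
of the phase is the balance that it would leave at time $t'$, with the points
$c>t$ omitted. It can be computed at time $t$. A currently uncovered point $c$
contributes $\mu(c)\,g_c(t,\tau)$ to the forecast, where
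\[
g_c(t,\tau)=\begin{cases}
t-\alpha c & \text{if } c\le\tau,\\
\sigma t'-\alpha c & \text{if } \tau<c\le\min\{t,at'\},\\
0&\text{otherwise.}
\end{cases}
\]
\Budget waits for the earliest time $t$ at which some admissible phase $(t,\tau)$
has a non-positive forecast, and starts such a phase.

\begin{lemma}
\label{lem:average}
Suppose that there is a probability distribution on the phases admissible at
$f=1$, with bounded support, such that $\E[t]\le\sigma$ and
$\E[g_c(t,\tau)]\le0$ for all $c>a$. Then \Budget has guarantee $\alpha$.
\end{lemma}

\begin{proof}
Fix an input. We show that $B\le0$ at every free time. Initially, $B=0$. Assume
that $B\le0$ at a free time $f$, and rescale time so that $f=1$.

Draw a phase from the distribution. It covers every point $c\le a$, so for such
points $\E[g_c]\le\sigma-\alpha c$. For all other points, $\E[g_c]\le0$. Thus,
the expected forecast is at most $B$, and some admissible phase has a
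non-positive forecast. An earliest one exists because each $g_c$ is lower
semicontinuous on the admissible phases: since $\sigma t'\le\alpha t$ and
$\sigma\le\alpha a$, it takes the smaller value on every boundary between its
cases.

A point $c>t$ omitted from the forecast adds either $0$ or
$\mu(c)(\sigma t'-\alpha c)\le0$ to the next balance. Hence, the next balance is
non-positive as well.

Free times grow by a factor of at least $1+\kappa a$, and each phase covers all
points up to $af$. So all points are eventually covered, and then $B\le0$ is the
claimed guarantee.
\end{proof}

\subparagraph{Choosing the Distribution.}
Our distribution has two more parameters, $\xi\ge1$ and $p\in[0,1]$. We use the
following abbreviations:
\begin{align*}
b&=\theta\xi, & d&=(1/a-1)/\kappa, & c_0&=a(1+\kappa a), & \omega&=(1+p)(\xi-1-\ln\xi),\\
\eta&=1-\frac{\sigma}{\alpha a}, & h&=\frac{\alpha}{\kappa\sigma+(\sigma-1)/a}, & q&=h\eta .
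\end{align*}

\begin{lemma}
\label{lem:distribution}
The distribution required by \autoref{lem:average} exists if $a\le d$,
$d\xi\le\theta$, $b\le1$,
\begin{gather}
\label{eq:mass} q+h\ln(b/a)\ge1,\\
\label{eq:wait} h\omega\le\sigma-1,\qquad \omega\le p\eta(\xi-1),
\end{gather}
and either $c_0=1$ or
\begin{equation}
\label{eq:third} b\le c_0(1-q\eta),\qquad q\,(2+1/(\kappa a))+h\ln(d/a)\le1 .
\end{equation}
\end{lemma}

We prove this lemma in \autoref{sec:distribution}, after deriving the theorem from it.

\begin{proof}[Proof of \autoref{thm:budget}]
By \autoref{thm:game} and \autoref{lem:average}, it suffices to choose parameters
that satisfy \autoref{lem:distribution}.

The left side of \eqref{eq:alpha0} is increasing on $[\varphi,\infty)$ and equals
$\varphi$ at $\varphi$. At $1+\kappa$, it equals
$(1+\kappa)(1+\ln\varphi)>\kappa+\varphi=\varphi^2$, because
$\ln\varphi\ge(\varphi-1)/\varphi$ and $1+\kappa>\varphi$. Hence
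$\varphi<\alpha_0<1+\kappa$. The asymptotic formula follows from
$\varphi\sim\sqrt\kappa$.

Take $\alpha=\alpha_0$, $\sigma=\xi=1$, $p=0$ and $a=1/\varphi$. Then
$d=a<\theta=b<1$, $c_0=1$ and $\omega=0$. Moreover, $h=\alpha/\kappa$,
$q=(\alpha-\varphi)/\kappa$ and $b/a=(\alpha-1)/(\varphi-1)$. Thus,
\eqref{eq:alpha0} says that \eqref{eq:mass} holds with equality.

For $\gamma\in\{0,1\}$, we use the parameters in \autoref{tab:parameters}.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{r|l|l|}
 & $\gamma=1$ & $\gamma=0$\\ \hline
$\alpha,\ \sigma,\ a,\ \xi,\ p$ & $2.6,\ 1.009,\ 0.47,\ 1.1,\ 0.4$ & $1.88,\ 1.005,\ 0.6,\ 1.06,\ 0.4$\\ \hline
$\theta,\ b$ & $0.78840,\ 0.86724$ & $0.87065,\ 0.92289$\\
$d,\ c_0$ & $0.56383,\ 0.9118$ & $0.66667,\ 0.96$\\
$h,\ \eta,\ q$ & $1.27629,\ 0.17430,\ 0.22246$ & $1.85526,\ 0.10904,\ 0.20230$\\ \hline
\eqref{eq:mass} & $1.0043\ge1$ & $1.0011\ge1$\\
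\eqref{eq:wait}, left & $0.00838\le0.009$ & $0.00450\le0.005$\\
\eqref{eq:wait}, right & $0.00657\le0.00697$ & $0.00242\le0.00262$\\
\eqref{eq:third}, left & $0.8672\le0.8764$ & $0.9229\le0.9388$\\
\eqref{eq:third}, right & $0.914\le1$ & $0.937\le1$\\ \hline
\end{tabular}
\caption{Parameters of \Budget. The first row is exact and the other values are rounded.}
\label{tab:parameters}
\end{table}

\subsection{Proof of \autoref{lem:distribution}}
\label{sec:distribution}

We define a measure $\pi$ on phases. The length $\tau$ has an atom of mass $q$ at
$a$, and density $h/\tau$ on $(a,b]$. Given $\tau$, the start time is
\begin{itemize}
\item $t=\tau/\theta$ if $\tau\in(\theta,\theta\xi]$;
\item $t=\tau/d$ with probability $p$ if $\tau\in(d,d\xi]$;
\item $t=1$ in all remaining cases.
\end{itemize}
All these phases are admissible and satisfy $\tau\ge at$. By \eqref{eq:mass}, the
total mass $M$ of $\pi$ is at least~$1$. We show that $\pi/M$ is the desired
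distribution.

\subparagraph{Expected Start Time.}
On $(1,\xi]$, the start time has density $(1+p)h/t$. Hence
$\int(t-1)\,d\pi=h\omega\le\sigma-1$, and so $\int t\,d\pi\le M\sigma$.

\subparagraph{Points $c\in(a,1]$.}
Here $c\le t$ for all phases. Thus,
\[
\int g_c\,d\pi\le\int(t-\alpha c)\,d\pi+\int_{\tau<c}(\sigma t'-t)\,d\pi+D(c),
\quad\text{where}\quad D(c)=\int_{at'<c}(\alpha c-\sigma t')\,d\pi .
\]
We used here that the integrand of $D(c)$ is non-negative, as $\sigma\le\alpha a$.

The first integral is at most $M(\sigma-\alpha c)\le\sigma-\alpha c$. As
$\tau\ge at$, we have
$\sigma t'-t=\kappa\sigma\tau+(\sigma-1)t\le\alpha\tau/h$. So the second integral
is at most
$(\alpha/h)\,(qa+h(\min\{c,b\}-a))=\alpha\min\{c,b\}-\sigma$. Together,
\begin{equation}
\label{eq:twophases}
\textstyle\int g_c\,d\pi\le\alpha\,(\min\{c,b\}-c)+D(c).
\end{equation}
For $c\le c_0$, we have $D(c)=0$, because $t'\ge1+\kappa a$. This settles such points.

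Now let $c_0<c\le1$. A phase with $at'<c$ has $\tau<d$, and hence $t=1$. At
$c_0$, the function~$D$ jumps by $\alpha q\eta c_0$, due to the atom. On
$(c_0,1]$, the variable $at'=a(1+\kappa\tau)$ has density $h/(c-a)$ at $c$.
Therefore,
\[
D'(c)=\alpha\cdot\pi(at'<c)+\alpha\eta c\cdot\frac{h}{c-a}
\le\alpha\left(q+h\ln\frac da+q\Big(1+\frac1{\kappa a}\Big)\right)\le\alpha ,
\]
by \eqref{eq:third}. Hence, the right side of \eqref{eq:twophases} is at most
$\alpha(b-c)+\alpha q\eta c_0+\alpha(c-c_0)$. This is non-positive, again by
\eqref{eq:third}.

\subparagraph{Points $c>1$.}
Only phases with $t\ge c$ contribute, so we may assume that $c\le\xi$. These
phases have $\tau\le b<c$ and $\tau\ge dt$, whence $at'\ge t\ge c$. If
$\tau=\theta t$, then $\sigma t'=\alpha t$. If $\tau=dt$, then
$\sigma t'=\alpha(1-\eta)t$. With $z=\xi/c\in[1,\xi]$, we obtain
\[
\int g_c\,d\pi=\alpha h\int_c^{\xi}\frac{(t-c)+p\,((1-\eta)t-c)}{t}\,dt
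=\alpha hc\,\big((1+p)(z-1-\ln z)-p\eta(z-1)\big).
\]
The last factor is convex in $z$. It vanishes at $z=1$ and, by \eqref{eq:wait},
it is non-positive at $z=\xi$. Hence, it is non-positive on $[1,\xi]$. \qed

\section{Interruptible Problems: Routine CUT}
\label{sec:cut}

When runs can be interrupted, the length of a phase can be decided after the
phase has started. The routine of this section therefore never waits between
phases.

\begin{theorem}
\label{thm:cut}
Every interruptible $1$-resettable problem has a deterministic $3.44$-competitive
algorithm. Every interruptible $0$-resettable problem has a deterministic
$2.8$-competitive algorithm.
\end{theorem}

\subparagraph{Routine CUT.}
We set $(\alpha,b)=(2.44,\,0.96)$ for $\gamma=1$, and $(\alpha,b)=(1.8,\,0.9818)$
for $\gamma=0$. In both cases $a=1/\varphi$, that is, $a=1/2$ and
$a=(\sqrt5-1)/2$, respectively. Note that $a(1+\kappa a)=1$ and
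$\kappa a\le1\le\alpha a$.

The first free time is $\min(\I)$. If the levels in $(0,Y]$ are settled, then the
\emph{balance} at a free time $f$ is
\[
B=\int_0^Y\big(C(y)-(1+\alpha)\,c(y)\big)\,dy+\int_{y>Y,\ c(y)\le af}\big(f-\alpha\, c(y)\big)\,dy .
\]
A run of duration $x$ started at $f$ is followed by a reset, and the next free
time is $f+\kappa x$. Let $B_{\mathrm S}$ be the next balance after a complete
run of $S_{af}$. For $x\in[af,bf]$, let $B_{\mathrm L}(x)$ be the next balance
after a run of $S_{bf}$ stopped at duration $x$. At time $f$, \Cut acts as
follows.
\begin{itemize}
\item If $B_{\mathrm S}\le0$, it runs $S_{af}$ to the end.
\item Otherwise, it runs $S_{bf}$ and stops at the smallest $x\in[af,bf]$ with
$B_{\mathrm L}(x)\le0$.
\end{itemize}
This rule is online. The value $B_{\mathrm S}$ involves only ideal times up to
$a(f+\kappa af)=f$. The value $B_{\mathrm L}(x)$ involves only ideal times up to
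$a(f+\kappa x)\le f+x$.

\begin{lemma}
\label{lem:cut}
At any free time, there is a number $q\in(0,1)$ and a random variable
$x\in[af,bf]$, such that $q\,B_{\mathrm S}+(1-q)\,\E[B_{\mathrm L}(x)]\le B$.
\end{lemma}

\begin{proof}[Proof of \autoref{thm:cut}]
Initially, $B=0$. If $B\le0$ and $B_{\mathrm S}>0$, then \autoref{lem:cut} gives
an $x$ with $B_{\mathrm L}(x)\le0$. A smallest such $x$ exists, as
$B_{\mathrm L}$ is right-continuous. So \Cut is well defined and keeps $B\le0$.

Free times grow geometrically. Once $af\ge c(W)$, the schedule $S_{af}$ settles
all levels, and $B_{\mathrm S}\le B$ by \autoref{lem:suffix}. After that run, the
inequality $B\le0$ reads $\int_0^W C\le(1+\alpha)\int_0^W c$. The theorem follows
by \eqref{eq:opt} and \eqref{eq:alg}.
\end{proof}

\subsection{Proof of \autoref{lem:cut}}

Rescale time so that $f=1$. Let $q=(\alpha a-1)/(\kappa a)$. Let $x$ have the
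distribution function
\[
P(u)=\frac{u^{1/\kappa}-a^{1/\kappa}}{b^{1/\kappa}-a^{1/\kappa}}\qquad\text{for } u\in[a,b],
\]
and let $K(u)=\kappa\cdot\E[x\cdot\mathbf 1_{x<u}]$. The exponent is chosen so
that $K'(u)=\kappa uP'(u)=P(u)+\lambda$ on $(a,b)$, for a constant $\lambda>0$.
Thus, $K$ is convex on $[0,b]$, and on this interval
\[
\textstyle \psi(u):=u+K(u)-\int_0^uP\;=\;u+\lambda\,(u-a)^+ .
\]
For $u\in[a,b]$, the mean $N(u)=\E[x\mid x\ge u]$ equals $(u+\sqrt{ub}+b)/3$ if
$\gamma=1$, and $(u+b)/2$ if $\gamma=0$. Note that $K(b)=\kappa N(a)$. Our
parameters satisfy
\begin{equation}
\label{eq:cutnumbers}
1+K(b)\le\alpha\qquad\text{and}\qquad 1+q\kappa a+(1-q)K(b)\le\alpha b .
\end{equation}
Indeed, after rounding, these inequalities read $2.4352\le2.44$ and
$2.3395\le2.3424$ for $\gamma=1$. For $\gamma=0$, they read $1.79992\le1.8$ and
$1.76682\le1.76724$.

The settled levels contribute the same amount to all three balances. We bound the
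contributions of the unsettled levels $y$, writing $c=c(y)$. The next free time
is at least $1/a$. So every level with $c\le1$ appears in the next balance,
whether it gets settled or not.

\subparagraph{Short Run.}
By \autoref{lem:suffix}, the levels with $c\le a$ contribute at most the integral
of $1-\alpha c$ to $B_{\mathrm S}$. A level with $a<c\le1$ contributes
$1+\kappa a-\alpha c$. The remaining levels contribute nothing.

\subparagraph{Long Run, Levels with $c\le1$.}
Let $c\le b$ and $s=s_b(y)$. The level contributes $1+s-(1+\alpha)c$ if
$x\ge s$, and $1+\kappa x-\alpha c$ otherwise. As $P$ is non-decreasing,
$(c-s)P(s)\le\int_s^cP$. So the expected contribution is
\[
1+s+K(s)+(c-s)P(s)-(1+\alpha)c\;\le\;1+K(c)-\alpha c+\psi(s)-\psi(c).
\]
We claim that the integral of $\psi(s)-\psi(c)$ over these levels is
non-positive. For the linear part of $\psi$, this is \autoref{lem:suffix}. The
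unsettled levels with $s>a$ form an interval ending at $m(b)$. By the same lemma,
the integral of $s-a$ over this interval is at most that of $c-a$. Hence, the
integral of $(s-a)^+$ is at most that of $(c-a)^+$, which proves the claim.

A level with $b<c\le1$ stays unsettled, and its expected contribution is
$1+K(b)-\alpha c=1+K(c)-\alpha c$. Altogether, the levels with $c\le1$ contribute
at most the integral of $1+K(c)-\alpha c$ to $\E[B_{\mathrm L}(x)]$.

\subparagraph{Long Run, Levels with $c>1$.}
Define $u>a$ by $c=a(1+\kappa u)$. The level contributes $1+\kappa x-\alpha c$ if
$x\ge u$, and nothing otherwise. We may assume that $u<b$. The expected
contribution is then non-positive if $1+\kappa N(u)\le\alpha a(1+\kappa u)$. This
inequality holds at $u=a$ by \eqref{eq:cutnumbers}. It holds for larger $u$
because $N'(u)\le1\le\alpha a$.

\subparagraph{Combining the Bounds.}
We add the bounds for the two runs with weights $q$ and $1-q$. For $c\le a$, we
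get $1-\alpha c$, which is exactly the contribution of the level to $B$. The
other unsettled levels do not appear in $B$, so their bounds must be
non-positive. For $c>1$, this was shown above. For $a<c\le1$, the bound is
\[
1+q\kappa a+(1-q)K(c)-\alpha c .
\]
This function is convex on $[a,b]$ and decreasing on $[b,1]$. It vanishes at $a$
by the choice of $q$, and it is non-positive at $b$ by \eqref{eq:cutnumbers}.
Hence, it is non-positive on $[a,1]$. \qed

\section{Tightness of the Bounds}
\label{sec:lower}

Both lower bounds use a measure $\nu$ of bounded support in $[1,\infty)$, given
by its total mass and its tail $U(x)=\nu((x,\infty))$. To turn it into an input of
the covering game, we move each point to the next strictly larger multiple of
$\varepsilon$. The resulting points exceed $1$, the tail does not decrease, and
$\int c\,d\nu$ grows by $O(\varepsilon)$.

\begin{theorem}
\label{thm:detlower}
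No deterministic algorithm is $3.52$-competitive for $\Delivery_1$, and none is
$2.85$-competitive for $\Delivery_0$.
\end{theorem}

\begin{proof}
By \autoref{thm:game}, it suffices to rule out a strategy with guarantee
$\alpha=2.52$ for $\gamma=1$, or $\alpha=1.85$ for $\gamma=0$. Suppose that one
exists. Let $\bar\beta$ be the supremum of $1+\kappa\tau/t$ over all phases that
it starts on all inputs. Put $\beta=\max\{\bar\beta,\varphi\}$ and
$\theta=(\beta-1)/\kappa$. Then every phase has $\tau\le\theta t$, and
$\theta\beta\ge1$.

We first create a history after which every phase with $\tau>1$ starts at a time
$t\ge\beta-\varepsilon$. If $\beta=\varphi$, the empty history will do, as
$t\ge\tau/\theta>\varphi$. Otherwise, we take an input on which some phase has
$1+\kappa\tau/t\ge\beta-\varepsilon$. We rescale time so that this phase starts
at time $1$, and we delete all points after time $1$.

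Now we add new points after time $1$, with their masses multiplied by a factor
that tends to infinity. The old points become negligible. Hence, any lower bound
on the cost of the new points that holds for all factors must obey the guarantee.
A single new point just after time~$1$ shows that $\beta\le\alpha$.

Next, fix $k\in(0,\kappa]$. We use the measure $\nu$ with total mass $\kappa/k$ and tail
\[
U(x)=\frac1x\cdot\min\left\{1,\ \frac{(\beta+k-x/\theta)^+}{k}\right\}\qquad\text{for } x\ge1 .
\]
It satisfies $\int c\,d\nu=\kappa/k+\int_1^\infty U=\kappa/k+H(\beta)$, where
\[
H(\beta)=\ln\frac{\beta(\beta-1)}{\kappa}+\Big(1+\frac\beta k\Big)\ln\Big(1+\frac k\beta\Big)-1 .
\]
Let $(t,\tau)$ be the first phase that covers a new point. All new points wait
until time $t$, and those above $\tau$ wait at least $\kappa\tau$ longer. As
$\tau/\theta\le t$, their cost is at least
\[
\frac\kappa k\,t+\kappa\tau\,U(\tau)\;\ge\;\frac\kappa k\,\big(t+\min\{k,\ \beta+k-t\}\big)\;\ge\;\frac\kappa k\,(\beta+k-\varepsilon).
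\]
Letting $\varepsilon\to0$, we conclude that
$\Lambda(\beta):=\kappa(\beta+k)-\alpha(\kappa+kH(\beta))\le0$.

The derivative $H'(\beta)=1/(\beta-1)+(1/k)\ln(1+k/\beta)$ is decreasing. So
$\Lambda$ is convex and lies above its tangents.
\begin{itemize}
\item For $\gamma=1$, take $k=0.75$. Then $H(2.4)\approx0.66092$,
$\Lambda(2.4)>0.010$ and $-0.04<\Lambda'(2.4)<0$. Thus $\Lambda>0$ on $(1,2.52]$.
\item For $\gamma=0$, take $k=0.31$. Then $H(1.8)\approx0.44620$,
$\Lambda(1.8)>0.004$ and $-0.02<\Lambda'(1.8)<0$. Thus $\Lambda>0$ on $(1,1.85]$.
\end{itemize}
In both cases, this contradicts $\beta\le\alpha$.
\end{proof}

The next bound equals the ratio of randomized \Mimic~\cite{BKL21}. It therefore
determines the optimal randomized ratio of $\gamma$-resettable scheduling.

\begin{theorem}
\label{thm:randlower}
For any $\gamma\ge0$, every randomized algorithm for $\Delivery_\gamma$ has
competitive ratio at least $1+(1+\gamma)/\ln(2+\gamma)$. This holds even if trips
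can be interrupted.
\end{theorem}

\begin{proof}
Let $\lambda=\kappa/\ln(1+\kappa)$, and fix a large $L$. Let $\nu$ have total
mass $1$, with $U(x)=1/x$ for $1\le x<L$ and $U(L)=0$. Then
$\int c\,d\nu=1+\ln L$. We turn the points into jobs whose labels are independent
and uniform in $[0,1]$. With probability one, no trip carries the label of a job
that arrives after the trip starts. As in the proof of \autoref{thm:game}, the
trips, with their actual lengths, then define a sequence of phases. The algorithm
pays at least $\cost_\OPT+\sum_c\mu(c)T(c)$.

Let $(t_1,\tau_1),\dots,(t_n,\tau_n)$ be the phases that cover some new point, up
to the first one with $\tau_n\ge L$. Let $\beta_i=t_{i+1}/t_i$. The mass above
$\tau_i$ waits throughout $[t_i,t_{i+1}]$. Since $t_{i+1}-t_i\ge\kappa\tau_i$ and
$\tau_i\le t_i$,
\[
\sum_c\mu(c)T(c)\;\ge\; t_1+\sum_{i<n}\frac{t_{i+1}-t_i}{\tau_i}\;\ge\; t_1+\sum_{i<n}\max\{\kappa,\ \beta_i-1\}.
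\]
For every $\beta\ge1$, we have $\max\{\kappa,\beta-1\}\ge\lambda\ln\beta$. This is
immediate for $\beta\le1+\kappa$, and for larger $\beta$ it holds because
$(\beta-1)/\ln\beta$ is increasing. Also, $t_1\ge\lambda\ln t_1-\lambda\ln\lambda$.
As $t_n\ge L$, the logarithms telescope to
$\sum_c\mu(c)T(c)\ge\lambda\ln L-\lambda\ln\lambda$.

This bound holds with probability one over the labels and the random choices of
the algorithm. Hence, it holds in expectation for some fixed labeling. Letting
$\varepsilon\to0$ and $L\to\infty$ shows that the ratio is at least $1+\lambda$.
\end{proof}

\end{document}
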